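\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\TS}{\R^{3\times3}_{\rm sym,0}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ov}[1]{\overline{#1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title{Eventual regularity, strict physicality and convergence to equilibrium for non-isothermal nematic flows\\ with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

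\begin{document}
\maketitle

\begin{abstract}
We study the $3D$ model of Feireisl, Rocca, Schimperna and Zarnescu for heat-conducting nematic liquid crystals with the Ball--Majumdar potential. The data may be large, the flow-alignment parameter is arbitrary, and the transport coefficients depend on the temperature. We prove that the temperature of every weak solution stays uniformly positive and that, for analytic free energies, the solution converges to a single equilibrium. If the derivatives of the transport coefficients decay at high temperature, we also prove that every weak solution is smooth and strictly physical, and satisfies the entropy balance as an equality, outside a compact set of times of zero $\frac12$-dimensional Hausdorff measure. In particular, after a finite time it is a classical solution that stays at a positive distance from the singularity of the potential.
\end{abstract}

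\tableofcontents

\section{Introduction}

The purpose of this paper is to describe the regularity and the long-time behaviour of all weak solutions to a three-dimensional model of a heat-conducting nematic liquid crystal. The model was introduced by Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ}. It couples the Beris--Edwards equations for the \emph{velocity} $u$ and the \emph{order tensor} $Q$ with the balances of energy and entropy for the \emph{absolute temperature} $\vt$.

Since $Q+\frac13I$ represents the second moment of a probability density on the sphere, the eigenvalues of $Q$ must lie in $(-\frac13,\frac23)$. The singular potential of Ball and Majumdar \cite{BM} imposes this constraint, and global weak solutions which obey it almost everywhere were constructed in \cite{FRSZ}; see \cite{FRSZ2} for a related free energy. The existence theory leaves three basic questions open. Is the solution \emph{strictly physical}, that is, do the eigenvalues keep away from the ends of the interval? Is the entropy produced only by the dissipative mechanisms of the model? Does the growth of entropy bring the material to an equilibrium? We answer the first two for all times outside a small compact set, and the third in full for analytic free energies.

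Earlier answers concern simpler models. In the isothermal co-rotational case, where the flow-alignment parameter $\xi$ vanishes, Wilkinson \cite{Wi} proved strict physicality by a maximum principle, and Du, Hu and Wang \cite{DHW} proved partial regularity in $3D$. Decay to the isotropic state for an isothermal model in $\R^3$ was studied in \cite{DFRSS}. For general $\xi$, convergence to a single equilibrium is known for planar isothermal flows with polynomial potential \cite{CRWX}. For anisotropic gradient flows without a fluid, the set where $Q$ reaches the boundary was recently estimated in \cite{LX}. The model for our regularity result is the structure theorem of Leray \cite{Le} and Scheffer \cite{Sch} for the Navier--Stokes equations. With temperature-dependent viscosity and viscous heating, partial regularity was studied in \cite{Co}, but we know of no published theorem on the eventual smoothness of large $3D$ weak solutions, even when $Q\equiv0$.

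There are two main obstacles. First, the energy bounds give no continuity of $\vt$, even for almost every time. The leading coefficients of the system are therefore discontinuous, and Leray's method of restarting a strong solution is not available. We use the entropy inequality instead. It implies that, at each point, the coefficients oscillate appreciably on only a \emph{bounded number of scales} (Lemma \ref{Losc}). An iteration in the spirit of Caffarelli, Kohn and Nirenberg \cite{CKN} and Lin \cite{Lin} survives a bounded number of bad steps.

Second, when $\xi\ne0$ the flow changes the eigenvalues of $Q$, and the singular potential enters the stress. We show that its contribution to the stress is bounded. At small scales the system then splits into a linear part and a monotone part, which yields H\"older continuity of $Q$. A logarithmic barrier shows that the least eigenvalue of $Q+\frac13I$ cannot vanish at a H\"older rate, and hence cannot vanish at all.

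\subsection{Free energy and transport coefficients}

Let $\TS$ be the space of symmetric traceless matrices. For $Q\in\TS$ we put $M=Q+\frac13I$, write $m(Q)$ for the least eigenvalue of $M$, and set $\OO=\{Q:m(Q)>0\}$. The Ball--Majumdar potential is
\[
f(Q)=\log4\pi+\min\Big\{\int_{S^2}\rho\log\rho\,dn\ :\ \rho\ge0,\ \int_{S^2}n\otimes n\,\rho(n)\,dn=M\Big\}\quad\text{for }Q\in\OO,
\]
and $f=\infty$ elsewhere. It is convex, and the additive constant makes it nonnegative. A prime on a function of $Q$ denotes its gradient in $\TS$. The free energy density is
\[
\tfrac12|\nabla Q|^2+f(Q)-U(\vt)G(Q)-\vt\log\vt .
\]
We assume throughout that
\begin{equation}\label{H1}
\begin{gathered}
U\in C^\infty[0,\infty),\quad U(0)>0,\quad 0\le-U'\le C(1+\vt)^{-1/2},\quad 0\le U''\le C(1+\vt)^{-3/2},\\
G\in C^\infty(\TS),\quad G\ge0,\quad G(RQR^t)=G(Q)\ \text{ for }R\in SO(3),\\
\mu,\kappa,\Gamma\in C^\infty[0,\infty),\qquad C^{-1}\le\mu,\kappa,\Gamma\le C .
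\end{gathered}
\end{equation}
Here $\mu$ is the viscosity, $\kappa$ the heat conductivity and $\Gamma$ the rotational mobility. Apart from smoothness, these are the hypotheses of \cite{FRSZ}. For the regularity theorem we also require that
\begin{equation}\label{H2}
|\mu'(\vt)|+|\kappa'(\vt)|+|\Gamma'(\vt)|\le C(1+\vt)^{-1-\beta}\quad\text{for some }\beta\in(0,\tfrac12].
\end{equation}
This concerns only the limit $\vt\to\infty$. It does not restrict the size of the variations of the coefficients.

\subsection{Evolutionary system}

Let $\Omega=(\R/2\pi\mathbb Z)^3$ and $\xi\in\R$. For a traceless matrix $Y$ with symmetric and antisymmetric parts $Y^s$ and $Y^a$, set
\[
A(Q)Y=(\xi Y^s+Y^a)M+M(\xi Y^s-Y^a)-2\xi(Q:Y)M\in\TS ,
\]
and let $A(Q)^*$ be the adjoint map. In the absence of external forces, the system of \cite{FRSZ} is
\begin{gather}
\Div u=0,\qquad \partial_tu+\Div(u\otimes u)=\Div\sigma,\label{mom}\\
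\dot Q:=\partial_tQ+u\cdot\nabla Q=A(Q)\nabla u+\Gamma(\vt)H,\label{ord}\\
\partial_t(E+e)+\Div\big((E+e)u-\kappa(\vt)\nabla\vt-\sigma u-\nabla Q:\dot Q\big)=0,\label{tot}\\
\partial_ts+\Div\big(su-\kappa(\vt)\nabla\log\vt\big)\ge D/\vt+\kappa(\vt)|\nabla\log\vt|^2 .\label{ent}
\end{gather}
The molecular field, the stress and the dissipation are
\begin{gather*}
H=\Delta Q-f'(Q)+U(\vt)G'(Q),\qquad
\sigma=2\mu(\vt)\nabla^su-pI-A(Q)^*H-\nabla Q\odot\nabla Q,\\
D=2\mu(\vt)|\nabla^su|^2+\Gamma(\vt)|H|^2,
\end{gather*}
where $\nabla^su=(\nabla u)^s$ and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. The mechanical energy, the thermal energy and the entropy are
\[
E=\tfrac12|u|^2+\tfrac12|\nabla Q|^2+f(Q),\quad e=\vt+\big(\vt U'(\vt)-U(\vt)\big)G(Q),\quad s=1+\log\vt+U'(\vt)G(Q).
\]

The results are stated in Section \ref{m}. Section \ref{a} contains bounds which are uniform in time, and Section \ref{c} the proof of convergence to equilibrium. The local estimates of Section \ref{l} lead to a regularity criterion in Section \ref{r}, which we apply in Section \ref{s}.

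\section{Weak solutions, main results}\label{m}

\subsection{Weak solutions}

A \emph{weak solution} satisfies (\ref{mom}--\ref{ent}) in the sense of distributions on $(0,\infty)\times\Omega$ and has, on every bounded time interval $(0,T)$, the properties
\begin{gather*}
u,\nabla Q\in L^\infty_tL^2_x\cap L^2_tH^1_x,\quad f(Q)\in L^\infty_tL^1_x,\quad f'(Q)\in L^2_{t,x},\quad p\in L^{5/3}_{t,x},\\
\vt\in L^\infty_tL^1_x\cap L^{3/2}_{t,x},\quad\nabla\vt\in L^1_{t,x},\quad\log\vt\in L^2_tH^1_x,\quad\essinf\vt>0 .
\end{gather*}
By \cite[Theorem 2.1 and Sections 3--5]{FRSZ}, such a solution exists for all initial data with $u_0\in L^2$, $\Div u_0=0$, $Q_0\in H^1$, $f(Q_0)\in L^1$ and $\vt_0,1/\vt_0\in L^\infty$, $\vt_0>0$. (The approximations there are global in time, so a diagonal subsequence covers $(0,\infty)$.) We do not use the way in which the solution was constructed.

Momentum is conserved and the definition is Galilean invariant, so we assume $\int_\Omega u=0$. We normalize $\int_\Omega p=0$. By \eqref{tot}, the total energy $\int_\Omega(E+e)$ equals a constant $\EE_0$ for a.e.\ $t$. For a constant temperature $\Theta>0$ define
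\[
\EE(Q,\Theta)=\int_\Omega\Big(\tfrac12|\nabla Q|^2+f(Q)+\Theta+\big(\Theta U'(\Theta)-U(\Theta)\big)G(Q)\Big)dx .
\]
An \emph{equilibrium} is a pair $(Q,\Theta)\in C^\infty(\Omega;\OO)\times(0,\infty)$ such that
\begin{equation}\label{eq}
\Delta Q-f'(Q)+U(\Theta)G'(Q)=0,\qquad\EE(Q,\Theta)=\EE_0 .
\end{equation}

\subsection{Main results}

\begin{Theorem}\label{T1}
Assume \eqref{H1}, let $\xi\in\R$, and let $(u,Q,\vt)$ be any weak solution. Then
\[
\essinf_{(0,\infty)\times\Omega}\vt>0 .
\]
If $U$ is real analytic on $(0,\infty)$ and $G$ is real analytic on $\OO$, there is an equilibrium $(Q_\infty,\Theta_\infty)$ such that
\[
\esslim_{t\to\infty}\Big(\|u(t)\|_{L^2}+\|Q(t)-Q_\infty\|_{H^1}+\|\vt(t)-\Theta_\infty\|_{L^1}\Big)=0 .
\]
\end{Theorem}

\begin{Theorem}\label{T2}
Assume \eqref{H1} and \eqref{H2}, let $\xi\in\R$, and let $(u,Q,\vt)$ be any weak solution. There are $T_*<\infty$ and a compact set $\Sigma\subset[0,T_*)$ with $\mathcal H^{1/2}(\Sigma)=0$ such that:
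\begin{itemize}
\item[(i)] On $((0,\infty)\setminus\Sigma)\times\Omega$ the solution is $C^\infty$, $m(Q)>0$ at every point, and \eqref{ent} is an equality.
\item[(ii)] On $[T_*,\infty)\times\Omega$ the functions $u,Q,\vt$ and each of their derivatives are bounded, and $\inf m(Q)>0$.
\item[(iii)] If $U$ and $G$ are analytic, the convergence in Theorem \ref{T1} holds in $C^k(\Omega)$ for every $k$.
\end{itemize}
\end{Theorem}

With constant $\mu$, $\Gamma$ and $U$, the pair $(u,Q)$ solves the isothermal Beris--Edwards system with arbitrary $\xi$. With $\xi=0$, $Q\equiv0$ and constant $U$ we obtain the incompressible Navier--Stokes--Fourier system. We do not decide whether positive singular times actually occur; this question contains the regularity problem for the unforced Navier--Stokes equations.

Below, $C$ and $c$ denote positive constants. They may depend on the coefficients and on the given solution, but not on the time or the point under consideration. We write
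\[
Z=(u,\nabla Q),\quad \ell=\log\vt,\quad g=G(Q),\quad c_v=1+\vt U''(\vt)g,\quad a=\kappa(\vt)/c_v ,
\]
and $\delta_hw=w(\cdot+h)-w$ for spatial differences. Since $Q$ is bounded, $c_v$ and $a$ lie between positive constants. Also $\partial e/\partial\vt=\partial s/\partial\ell=c_v$ and $|U(\vt)|\le C(1+\vt)^{1/2}$.

\section{A priori bounds}\label{a}

\subsection{Bounds on the singular potential}

For $0<\eta\le\frac12$ we use the barrier $\phi_\eta(Q)=-\log\det(M+\eta I)$. It is smooth and nonnegative on $\Ov\OO$, and
\begin{equation}\label{bar0}
-\log(m(Q)+\eta)-C\le\phi_\eta(Q)\le-3\log(m(Q)+\eta).
\end{equation}
Sharper forms of the growth bounds for $f$ in the next lemma can be found in \cite{LXZ}.

\begin{Lemma}\label{Lf}
The function $f$ is analytic on $\OO$. Uniformly in $Q\in\OO$ and $\eta$,
\begin{gather}
|A^*f'|\le C,\qquad f\le C+\log(1+|f'|),\qquad 1/m\le C(1+|f'|),\label{f1}\\
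|A^*\phi_\eta'|\le C,\quad|\phi_\eta'|\le C(1+|f'|),\quad\phi_\eta':f'\ge\tfrac12|\phi'_\eta||f'|,\quad\phi_\eta''[Y,Y]\ge\tfrac13(\phi_\eta':Y)^2 .\label{f2}
\end{gather}
\end{Lemma}

\begin{proof}
The minimizing density is proportional to $\exp(n\cdot f'(Q)n)$, and $f$ is, up to a constant, the Legendre transform of $\Lambda\mapsto\log\int_{S^2}e^{n\cdot\Lambda n}dn$ on $\TS$; see \cite{BM}. This function is analytic with positive definite Hessian, so $f$ is analytic.

Choose axes in which $f'(Q)$ is diagonal with entries $\lambda_1\ge\lambda_2\ge\lambda_3$. By symmetry $M$ is diagonal too. Its entries satisfy $m_1\ge m_2\ge m_3$, as one sees by exchanging two axes and using the monotonicity of $f'$. Put $a_i=\lambda_1-\lambda_i$, so that $a_3$ is comparable to $|f'|$. The density is $e^{-\psi}/\int e^{-\psi}$, with $\psi=a_2n_2^2+a_3n_3^2$. In the coordinates $n_3=z$, $n_2=\sqrt{1-z^2}\sin\varphi$ we have $dn=dz\,d\varphi$ and
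\[
\tfrac12(a_2\sin^2\varphi+a_3z^2)\le\psi\le a_2\sin^2\varphi+a_3z^2 .
\]
Hence $\int e^{-\psi}$ and $\int e^{-\psi/2}$ are both comparable to $(1+a_2)^{-1/2}(1+a_3)^{-1/2}$, and $\int z^2e^{-\psi}\ge c(1+a_3)^{-1}\int e^{-\psi}$. Since $f\le C-\log\int e^{-\psi}$, the last two bounds in \eqref{f1} follow. We also obtain $\sum a_im_i=\int\psi e^{-\psi}/\int e^{-\psi}\le C$.

If $Y$ is the traceless part of $\operatorname{diag}(y_i)$, then $A^*Y$ is diagonal with entries $2\xi m_i(y_i-\sum_jy_jm_j)$. These are bounded when the products $m_iy_i$ are. The choices $y_i=-a_i$ and $y_i=-(m_i+\eta)^{-1}$ give the bounds for $A^*f'$ and $A^*\phi'_\eta$. Next, $|\phi'_\eta|\le C/m$. The diagonals of $f'$ and $\phi_\eta'$ are nonincreasing triples with zero sum, and such triples form a planar sector of angle $\pi/3$; this gives the third inequality in \eqref{f2}. The last one is $\operatorname{tr}(V^2)\ge\frac13(\operatorname{tr}V)^2$ for $V=(M+\eta I)^{-1/2}Y(M+\eta I)^{-1/2}$.
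\end{proof}

Test the definition of $H$ with $\delta_{-h}(\zeta^2\delta_hQ)/|h|^2$, where $\zeta$ is smooth, use $\delta_hf'(Q):\delta_hQ\ge0$, and let $h\to0$. For a.e.\ $t$ this gives
\begin{equation}\label{ell}
\int_\Omega\zeta^2\big(|\nabla^2Q|^2+|f'(Q)|^2\big)\le C\int_\Omega\zeta^2\big(|H|^2+1+\vt\big)+|\nabla\zeta|^2|\nabla Q|^2 .
\end{equation}

\subsection{Thermal and mechanical energy balances}

By the isotropy of $G$, the antisymmetric part of $\nabla u$ does not contribute to $\dot g=G'(Q):\dot Q$, as observed in \cite{FRSZ}. Thus $|\dot g|\le CD^{1/2}$.

\begin{Lemma}\label{Lren}
Let $b=\vt^\gamma$ with $\gamma\le1$, and let $B=B_0(\vt)+B_1(\vt)g$, where $B_0'=b/\vt$ and $B_1'=bU''$. In the sense of distributions,
\begin{equation}\label{ren}
\partial_tB+\Div(Bu-b\kappa\nabla\ell)\ge\frac b\vt D+(b-\vt b')\kappa|\nabla\ell|^2+(B_1-bU')\dot g .
\end{equation}
\end{Lemma}

\begin{proof}
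First let $b\ge0$ be any $C^1$ function with $b$ and $\vt b'$ bounded. Since $c_v\ge1$ and $U'$ is bounded, $\ell$ is a Lipschitz function of $(s,g)$. In these variables $b$ has bounded gradient, and $B$ has the bounded derivatives $B_s=b$ and $B_g=B_1-bU'$. Mollify \eqref{ent} in $(t,x)$, multiply by $b(s_\ep,g_\ep)$, where $s_\ep,g_\ep$ are the mollified functions, and write $b\,\partial_ts_\ep=\partial_tB-B_g\partial_tg_\ep$. We have $\nabla s,\nabla g\in L^2$ and $u\cdot\nabla s,\partial_tg\in L^1$. So every term converges as $\ep\to0$, and \eqref{ren} follows.

This covers $\gamma\le0$, because $\vt$ is bounded below on bounded time intervals. For $0<\gamma\le1$, approximate $\vt^\gamma$ from below by bounded concave functions which agree with it on $[0,k]$. For these $b-\vt b'\ge0$, so Fatou's lemma applies to the first two terms on the right. The other terms converge by dominated convergence, since $\vt u$, $\nabla\vt$ and $(1+\vt)^{1/2}\dot g$ are integrable.
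\end{proof}

The choice $\gamma=1$, $B=e$ shows that there is a Radon measure $\nu\ge0$ with
\begin{equation}\label{th}
\partial_te+\Div(eu-\kappa\nabla\vt)=D+\nu-U(\vt)\dot g .
\end{equation}
Subtracting this from \eqref{tot}, we obtain
\begin{equation}\label{mech}
\partial_tE+\Div\big(Eu-\sigma u-\nabla Q:\dot Q\big)+D+\nu=U(\vt)\dot g .
\end{equation}

\subsection{Energy and entropy bounds}

Set $\Sc(t)=\int_\Omega s$ and $\Pi(t)=\int_\Omega(D/\vt+\kappa|\nabla\ell|^2)$. Then $\Sc'\ge\Pi$. Since $e\ge\vt-C$, $s\le1+\ell$ and the total energy is conserved,
\begin{equation}\label{b1}
\esssup_{t>0}\big(\|Z\|_{L^2}+\|f(Q)\|_{L^1}+\|\vt\|_{L^1}+\|\ell\|_{L^1}\big)\le C,\qquad\int_0^\infty\Pi\,dt\le C,
\end{equation}
and $\Sc(t)$ increases to a finite limit $\Sc_\infty$. Integrating \eqref{th} bounds $\int_t^{t+1}\!\int_\Omega D$. Then \eqref{ren} with $\gamma=\frac23$ bounds $\vt^{1/3}$ in $L^2(t,t+1;H^1)$. By H\"older's inequality and \eqref{b1}, both $\|\vt\|_{L^{3/2}}$ and $\int_\Omega\vt^{4/3}$ are at most $C\|\vt^{1/3}\|_{L^6}^2$. We now use Korn's inequality, \eqref{ell}, \eqref{f1}, interpolation and
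\begin{equation}\label{pr}
\Delta p=\Div\Div\big(2\mu\nabla^su-A^*H-\nabla Q\odot\nabla Q-u\otimes u\big).
\end{equation}
They give, on $(t,t+1)\times\Omega$ and uniformly in $t\ge0$,
\begin{equation}\label{b2}
\begin{gathered}
\|\nabla Z\|_{L^2}+\|H\|_{L^2}+\|f'(Q)\|_{L^2}+\|Z\|_{L^{10/3}}+\|p\|_{L^{5/3}}\le C,\\
\|\vt\|_{L^{4/3}}+\|\vt\|_{L^1_tL^{3/2}_x}\le C,\qquad\|f(Q)\|_{L^q}\le C(q)\quad\text{for all }q<\infty .
\end{gathered}
\end{equation}

\subsection{Uniform positivity of the absolute temperature}

For $k>0$ apply Lemma \ref{Lren} with $\gamma=-k$ and $B=-w_k$, where
\[
w_k=\frac{\vt^{-k}}k+g\int_\vt^\infty\tau^{-k}U''(\tau)\,d\tau,\qquad\vt^{-k}\le kw_k\le C\vt^{-k}.
\]
Here $|B_1|+|bU'|\le C\vt^{-k-1/2}$. Young's inequality absorbs the term containing $\dot g$, and so
\begin{equation}\label{wk}
\partial_tw_k+\Div\big(w_ku+\vt^{-k}\kappa\nabla\ell\big)+(1+k)\kappa\vt^{-k}|\nabla\ell|^2\le C\vt^{-k},
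\end{equation}
with $C$ independent of $k$. For $y=\vt^{-k/2}$ it follows that
\begin{equation}\label{mos}
\frac d{dt}\int_\Omega kw_k+c\int_\Omega|\nabla y|^2\le Ck\int_\Omega y^2 .
\end{equation}
By \eqref{b1}, $\vt\ge c$ on half of $\Omega$ for a.e.\ $t$. Hence $\int y^2\le C\int|\nabla y|^2+C$ for $k\le1$. For a small fixed $k=k_0$ we obtain $\frac d{dt}\int w_k+c\int w_k\le C$, so $\int_\Omega\vt^{-k_0}$ is bounded on $(0,\infty)$. Moser's iteration of \eqref{mos}, with $k=k_0(5/3)^j$ and cutoffs in time, now bounds $1/\vt$ on $(t+1,t+2)\times\Omega$ uniformly in $t\ge0$. This proves the first assertion of Theorem \ref{T1}.

\section{Convergence to equilibrium}\label{c}

We follow the method of Simon \cite{Si}, which was adapted to singular potentials in \cite{AW}. As the solution need not be regular, the gradient inequality is applied only at selected times. A related idea is used for the Cahn--Hilliard equation in \cite{GP}.

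\subsection{Limit states}\label{lim}

Analyticity is not needed in this subsection. For constant $\Theta>0$ let
\[
\FF(Q,\Theta)=\int_\Omega\Big(\tfrac12|\nabla Q|^2+f(Q)-U(\Theta)G(Q)-\Theta\log\Theta\Big),\qquad J(Q,\Theta)=\frac{\EE_0-\FF(Q,\Theta)}\Theta .
\]
The equilibria are critical points of $J$, because
\[
J'(Q,\Theta)=\Big(\frac{\Delta Q-f'(Q)+U(\Theta)G'(Q)}\Theta,\ \frac{\EE(Q,\Theta)-\EE_0}{\Theta^2}\Big).
\]
Conservation of energy gives, for a.e.\ $t$ and all $\Theta$,
\begin{equation}\label{rel}
\Theta\big(J(Q(t),\Theta)-\Sc(t)\big)=\tfrac12\|u\|_{L^2}^2+\int_\Omega\int_\Theta^{\vt}\Big(1-\frac\Theta\tau\Big)\big(1+\tau U''(\tau)g\big)\,d\tau\,dx .
\end{equation}
The inner integral is comparable to $\vt-\Theta-\Theta\log(\vt/\Theta)\ge0$.

The inequalities of H\"older, Korn and Sobolev, together with \eqref{ord}, give
\begin{equation}\label{sp}
\|\nabla u\|_{L^{6/5}}+\|H\|_{L^{6/5}}+\|u\|_{L^2}+\|\partial_tQ\|_{L^1}\le C\big(\|\vt\|_{L^{3/2}}\Pi\big)^{1/2}.
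\end{equation}
Let $d_j=\int_j^{j+1}\Pi\,dt$, so that $d_j\to0$. By \eqref{b2}, the integral of \eqref{sp} over $(j,j+1)$ is at most $Cd_j^{1/2}$. Choose $t_j\in(j,j+1)$, outside the exceptional null sets, at which
\[
\Pi\le4d_j,\qquad\|\vt\|_{L^{3/2}}+\|Q\|_{H^2}+\|f'(Q)\|_{L^2}\le C .
\]
Let $Q_j=Q(t_j)$, and let $\log\Theta_j$ be the mean of $\ell(t_j)$. Then $c\le\Theta_j\le C$, and $\ell_j=\log(\vt(t_j)/\Theta_j)$ satisfies $\|\ell_j\|_{L^6}\le Cd_j^{1/2}$. At time $t_j$ we have
\begin{gather*}
|\vt-\Theta_j|\le C(1+\vt)|\ell_j|,\qquad\vt-\Theta_j-\Theta_j\ell_j\le C(1+\vt)\ell_j^2,\\
|U(\vt)-U(\Theta_j)|\le C(1+\vt)^{1/2}|\ell_j| .
\end{gather*}
With \eqref{rel}, \eqref{sp} and the embedding $L^{6/5}\subset H^{-1}$, these imply
\begin{equation}\label{alm}
|J(Q_j,\Theta_j)-\Sc(t_j)|\le Cd_j,\qquad\|J'(Q_j,\Theta_j)\|_{H^{-1}\times\R}\le Cd_j^{1/2}.
\end{equation}

The sequence $(Q_j,\Theta_j)$ is precompact in $(H^1\cap C^0)\times(0,\infty)$. Let $\mathcal L$ be the compact set of its limit points, and let $(Q_*,\Theta_*)\in\mathcal L$. By \eqref{f1} and Fatou's lemma, $Q_*\in\OO$ a.e. Along the subsequence, $f'(Q_j)\rightharpoonup f'(Q_*)$ in $L^2$ and $f(Q_j)\to f(Q_*)$ in $L^1$. Thus \eqref{eq} holds and $J(Q_*,\Theta_*)=\Sc_\infty$.

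By \eqref{f2}, the function $w=\phi_\eta(Q_*)$ satisfies $\Delta w\ge|\phi_\eta'|(\frac12|f'|-C)$. By \eqref{bar0} and \eqref{f1} the right side is positive where $w>k$, for some $k$ independent of $\eta$. Testing with $(w-k)_+$ gives $w\le k$. Hence $m(Q_*)\ge c$, and elliptic regularity shows that $\mathcal L$ consists of equilibria and is bounded in $C^2\times\R$.

\subsection{The gradient inequality}

Let $U$ and $G$ be analytic and $z_*\in\mathcal L$. There is $\gamma\in(0,\frac12]$ such that
\begin{equation}\label{LS}
|J(z)-J(z_*)|^{1-\gamma}\le C\|J'(z)\|_{H^{-1}\times\R}
\end{equation}
for all $z$ close to $z_*$ in $(H^1\cap C^0)\times\R$. We recall the argument. The operator $J''(z_*)$ is symmetric and Fredholm of index zero, both from $H^2\times\R$ to $L^2\times\R$ and from $H^1\times\R$ to $H^{-1}\times\R$. Let $P_0$ be the orthogonal projection of $L^2\times\R$ onto its kernel. The map $\mathcal N(z)=J'(z)+P_0(z-z_*)$ has invertible derivative at $z_*$ in both settings. In the first setting it is analytic, so it has an analytic local inverse.

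Put $\tilde z=\mathcal N^{-1}(P_0(z-z_*))$. Then $\mathcal N(z)-\mathcal N(\tilde z)=J'(z)$. In the second setting $J''$ depends continuously on $z\in(H^1\cap C^0)\times\R$, so $\|z-\tilde z\|_{H^1\times\R}\le C\|J'(z)\|$. Consequently $\|J'(\tilde z)\|\le C\|J'(z)\|$ and $|J(z)-J(\tilde z)|\le C\|J'(z)\|^2$. Now \eqref{LS} follows from \L ojasiewicz's inequality for the analytic function $J\circ\mathcal N^{-1}$ on the finite-dimensional kernel.

\subsection{Proof of Theorem \ref{T1}}

Cover $\mathcal L$ by finitely many neighbourhoods in which \eqref{LS} holds, and take the least $\gamma$. Let $x_j=\int_j^\infty\Pi\,dt$. Then $d_j=x_j-x_{j+1}$ and $x_{j+1}\le\Sc_\infty-\Sc(t_j)$. By \eqref{alm} and \eqref{LS},
\[
x_{j+1}^{1-\gamma}\le Cd_j^{1/2}\quad\text{for large }j.
\]
If $x_{j+1}>x_j/2$, this gives $d_j^{1/2}\le Cd_jx_j^{\gamma-1}\le C(x_j^\gamma-x_{j+1}^\gamma)$. Otherwise $d_j^{1/2}\le x_j^{1/2}\le C(x_j^{1/2}-x_{j+1}^{1/2})$. Therefore $\sum d_j^{1/2}<\infty$.

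By \eqref{sp}, $Q(t)$ converges in $L^1$, and hence weakly in $H^1$, to some $Q_\infty$. Choose $\Theta_\infty$ with $(Q_\infty,\Theta_\infty)\in\mathcal L$. By \eqref{rel}, the quantity $\Theta_\infty(\Sc_\infty-\Sc(t))$, which tends to zero, is at least
\[
\tfrac12\|u\|_{L^2}^2+\big[\FF(Q(t),\Theta_\infty)-\FF(Q_\infty,\Theta_\infty)\big]+\int_\Omega\Big(\vt-\Theta_\infty-\Theta_\infty\log\frac\vt{\Theta_\infty}\Big).
\]
The bracket is at least $\frac12\|\nabla(Q(t)-Q_\infty)\|_{L^2}^2-o(1)$, by weak convergence and the lower semicontinuity of $f$. So all three terms tend to zero, and the theorem follows.\qed

\section{Local estimates}\label{l}

From now on we assume \eqref{H2}. Functions on $\Omega$ are regarded as periodic functions on $\R^3$. Given $(t_0,x_0)$ and $r\le1$ with $r^2<t_0$, let
\[
\Cy_r=(t_0-r^2,t_0)\times B_r(x_0),\quad I_r=(t_0-r^2,t_0-r^2/4),\quad\|w\|_{q,r}=\Big(\frac1{|\Cy_r|}\int_{\Cy_r}|w|^q\Big)^{1/q}.
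\]
We write $(w)_r$ for the mean over $\Cy_r$ and $w_r(t)$ for the mean over $B_r(x_0)$ at time $t$. Define
\begin{align*}
X_1(r)&=r\|Z\|_{3,r},& R_1(r)&=r\|f(Q)\|_{3/2,r}^{1/2}+r^2\|1+\vt\|_{1,r}^{1/2},\\
X_2(r)&=r\|Z-(Z)_r\|_{3,r},& R_2(r)&=r^2\big\|1+\vt^{1/2}+|Z|^2+|f'(Q)|\big\|_{2,r},\\
P(r)&=r^2\|p-p_r(t)\|_{3/2,r},&\omega(r)&=\|\mu-\mu_r(t)\|_{2,r}+\|\Gamma-\Gamma_r(t)\|_{2,r},
\end{align*}
and $\Phi_i=X_i+P$. Here $\mu=\mu(\vt)$ and $\Gamma=\Gamma(\vt)$. The index $i=2$ is used only on time intervals on which $Z\in L^4_{t,x}$. A bar denotes the supremum over $x_0$ for fixed $t_0$. For $0<\tau<1$, each of $X_i,P,R_i$ at radius $\tau r$ is at most $C(\tau)$ times its value at $r$. By \eqref{b1} and \eqref{b2},
\begin{equation}\label{R1}
R_1(r)\le Cr^{1/2}.
\end{equation}

\subsection{Oscillation of the transport coefficients}

Let $\mathsf a$ be a measurable function lying between positive constants, and let $K$ be the fundamental solution of $\partial_tK+\Div(\mathsf a\nabla K)=0$ for $t<t_0$, with pole $(t_0,x_0)$. It has unit mass on $\R^3$, and by Aronson's theorem \cite{Ar},
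\begin{equation}\label{ar}
cr^{-3}e^{-C|x-x_0|^2/r^2}\le K(t,x)\le Cr^{-3}e^{-c|x-x_0|^2/r^2}\quad\text{for }t\in I_r .
\end{equation}
Caccioppoli's inequality gives $\|\nabla K\|_{L^2(I_r\times B_r(y))}\le Cr^{-3/2}e^{-c|y-x_0|^2/r^2}$. Suppose that a bounded periodic function $w\in L^2_tH^1_x$ satisfies $\partial_tw-\Div(\mathsf a\nabla w+\mathbf h)\le\psi$, with $\mathbf h\in L^2$ and $\psi\in L^1$. Testing with mollifications of $K$, we find for a.e.\ $t_1<t_2<t_0$ that
\begin{equation}\label{dual}
\int_{\R^3}wK\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\R^3}\big(\psi K+|\mathbf h||\nabla K|\big).
\end{equation}

Put $W=\vt^{-2\beta}|\nabla\ell|^2$. By \eqref{H2}, $|\nabla\mu(\vt)|^2+|\nabla\Gamma(\vt)|^2\le CW$. Sums over $r\le r_0$ are taken over the dyadic radii $2^{-k}r_0$.

\begin{Lemma}\label{Losc}
Let $\rho\le r_0$ be dyadic, and suppose that $\sum_{\rho\le r\le r_0}\Ov X_1(r)\le1$. Then for every $x_0$ and every $L\ge1$,
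\begin{equation}\label{car}
\sum_{\rho/L\le r\le r_0}r^{-3}\int_{I_r\times B_{Lr}(x_0)}W\le C(L).
\end{equation}
For each $\ep>0$, at most $N(\ep)$ dyadic radii $r\in[\rho,r_0]$ satisfy $\omega(r)>\ep$. The constants do not depend on $\rho$, $r_0$, $t_0$ or $x_0$.
\end{Lemma}

\begin{proof}
Take $k=2\beta$ and $w=w_k$ in \eqref{wk}. Since $\vt\ge c$, both $w$ and $B_1$ are bounded. From $\nabla w=-\vt^{-k}c_v\nabla\ell-B_1\nabla g$ and Young's inequality for $u\cdot\nabla w$, we get
\[
\partial_tw-\Div(a\nabla w+aB_1\nabla g)\le C(1+|Z|^2)-cW .
\]
Apply \eqref{dual} with $\mathsf a=a$ and $|\mathbf h|\le C|Z|$. Covering $\R^3$ by balls of radius $r$, we see that
\[
\int_{I_r}\int_{\R^3}(1+|Z|^2)K+|Z||\nabla K|\le C\big(r^2+\Ov X_1(r)^2+\Ov X_1(r)\big).
\]
The sum of these terms over $\rho/L\le r\le r_0$ is at most $C(L)$. So the same holds for the integrals of $WK$, and the lower bound in \eqref{ar} gives \eqref{car}.

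To estimate $\omega(r)$, use the boundedness of $\mu$ and $\Gamma$ for $t>t_0-r^2/L^2$, and Poincar\'e's inequality at the other times:
\[
\omega(r)^2\le CL^{-2}+C\sum_{r/L\le r'\le r}r^{-3}\int_{I_{r'}\times B_{Lr'}(x_0)}W .
\]
Choose $L$ with $CL^{-2}\le\ep^2/2$, and sum over the radii with $\omega(r)>\ep$.
\end{proof}

\subsection{Local energy and pressure bounds}

We rewrite \eqref{mom} and \eqref{ord} as
\begin{equation}\label{lin}
\begin{aligned}
\partial_tu+\nabla p-\Div\big(2\mu\nabla^su-A^*\Delta Q\big)&=\Div F_1,\\
\partial_tQ-A\nabla u-\Gamma\Delta Q&=-\Gamma f'(Q)+F_2 .
\end{aligned}
\end{equation}
Since $A^*f'$ is bounded, $|F_1|+|F_2|\le C(1+\vt^{1/2}+|Z|^2)$. Put $Z_1=0$, $Z_2=(Z)_r$, and
\[
\mathcal A_i(r)=\frac1r\esssup_{t_0-r^2/4<t<t_0}\int_{B_{r/2}}|Z-Z_i|^2+\frac1r\int_{\Cy_{r/2}}\big(|\nabla Z|^2+|f'(Q)|^2\big).
\]

\begin{Lemma}
With all quantities on the right evaluated at $r$,
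\begin{align}
\mathcal A_1(r)+r^{-1}\nu(\Cy_{r/2})&\le C\big((1+X_1)(X_1^2+R_1^2)+X_1P\big),\label{c1}\\
\mathcal A_2(r)&\le C\big(X_2^2+R_2^2+X_2P\big).\label{c2}
\end{align}
Moreover, there is a negative power $\tau_0$ of $2$ such that, if $X_1(r)\le1$,
\begin{equation}\label{pd}
P(\tau_0r)\le\tau_0^{3/2}P(r)+C\big(X_i(r)+R_i(r)\big),\qquad i=1,2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\zeta$ be a standard cutoff which equals $1$ on $\Cy_{r/2}$ and vanishes near the parabolic boundary of $\Cy_r$. Test \eqref{mech} with $\zeta^2$. The terms to be estimated are bounded by a constant times the integral of
\[
E\big(|\partial_t\zeta|+|u||\nabla\zeta|\big)+|p-p_r||u||\nabla\zeta|+\zeta\big(|\nabla u|+|H|\big)\big(|Z||\nabla\zeta|+\zeta(1+\vt)^{1/2}\big).
\]
Korn's inequality for $\zeta u$ and Young's inequality absorb $\zeta(|\nabla u|+|H|)$ into the dissipation. H\"older's inequality and \eqref{ell} then give \eqref{c1}.

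If $Z\in L^4$, then $p,F_1,F_2,\partial_tQ\in L^2$ and $\partial_tu\in L^2_tH^{-1}_x$. Put $v=u-(u)_r$ and $q=Q-(\nabla Q)_r(x-x_0)$, and test \eqref{lin} with $\zeta^2v$ and $-\Div(\zeta^2\nabla q)$. The terms $\zeta^2A^*\Delta q:\nabla v$ and $\zeta^2A\nabla v:\Delta q$ cancel. Treating $\Gamma f'(Q)$ as a source, we obtain \eqref{c2} in the same way.

On $B_{r/2}$, write $p$ as a harmonic function plus the singular integral of the tensor in \eqref{pr} restricted to that ball. Interior estimates and the Calder\'on--Zygmund inequality give, for $\tau_0\le\frac14$,
\[
P(\tau_0r)\le C\tau_0^{5/3}P+C\tau_0^{-4/3}\big(X_i+R_i+(X_iP)^{1/2}\big).
\]
Fix $\tau_0$ small and apply Young's inequality.
\end{proof}

\subsection{Decay at a good scale}

\begin{Lemma}\label{Ldec}
Let $\gamma_1=1$, $\gamma_2=\frac43$, $i\in\{1,2\}$ and $0<\gamma<\gamma_i$. There are $\ep>0$ and a negative power $\tau$ of $2$ such that $\Phi_1(r)\le\ep$ and $\omega(r)\le\ep$ imply
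\[
\Phi_i(\tau r)\le\tau^\gamma\Phi_i(r)+CR_i(r).
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: reduction.} We claim that there is $C_0$ with the following property. For each $\tau\in(0,1)$ there is $\ep>0$ such that $\Phi_1(r),\omega(r)\le\ep$ and $R_i(r)\le\ep\Phi_i(r)$ imply
\begin{equation}\label{cl}
X_i(\rho r)\le C_0\rho^{\gamma_i}\Phi_i(r)\quad\text{for }\tau\le\rho\le1 .
\end{equation}
Granting this, take $\tau=\tau_0^k$ and decrease $\ep$ so that $X_1\le1$ on $[\tau r,r]$. Since $\gamma_i<\frac32$, iteration of \eqref{pd} gives $\Phi_i(\tau r)\le C_1\tau^{\gamma_i}\Phi_i(r)+C(\tau)R_i(r)$, with $C_1$ independent of $k$. Choose $k$ with $C_1\tau^{\gamma_i}\le\tau^\gamma$. In the remaining case $R_i(r)>\ep\Phi_i(r)$ the lemma is trivial.

\emph{Step 2: the limit system.} The claim is obvious for $\rho\ge\frac1{16}$. Suppose it fails for a fixed $\tau$ along a sequence of cylinders with $\ep\to0$. Write $Z_i=(c_u,c_Q)$ and $\Phi=\Phi_i(r)\le2\ep$. In parabolic coordinates which map $\Cy_r$ to the unit cylinder, set
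\begin{gather*}
v_n=\frac{r(u-c_u)}\Phi,\qquad q_n=\frac{Q-(Q)_{r/2}-c_Q(x-x_0)}\Phi,\\
\pi_n=\frac{r^2(p-p_r)}\Phi,\qquad\Lambda_n=\frac{r^2\Gamma_r(t)f'(Q)}\Phi .
\end{gather*}
By \eqref{c1} or \eqref{c2}, on $\Cy_{1/2}$ the pair $(v_n,\nabla q_n)$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and $\Lambda_n$ is bounded in $L^2$. Also $\pi_n$ is bounded in $L^{3/2}$, and $r^2F_1/\Phi$ and $r^2F_2/\Phi$ tend to zero in $L^{3/2}$. The equations bound $\partial_tv_n$ in $L^{3/2}_tW^{-1,3/2}_x$ and $\partial_tq_n$ in $L^{3/2}$.

Along a subsequence, $(v_n,q_n,\nabla q_n)\to(v,q,\nabla q)$ strongly in $L^3(\Cy_{1/2})$, while $\pi_n,\Lambda_n,\mu_r,\Gamma_r$ converge weakly to $\pi,\Lambda,\mu_*(t),\Gamma_*(t)$. Since $\Phi\to0$ and $r|c_Q|\to0$, we may assume that $Q$ converges in measure to a constant. Then $A(Q)$ converges boundedly to a constant map $A_*$. Because $\omega\to0$, we may replace $\mu,\Gamma$ by $\mu_r,\Gamma_r$ in \eqref{lin}, with errors tending to zero in $L^1$. These coefficients commute with spatial derivatives, so the limit satisfies
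\begin{equation}\label{ls}
\begin{gathered}
\partial_tv-\mu_*(t)\Delta v+\nabla\pi=-\Div(A_*^*\Delta q),\qquad\Div v=0,\\
\partial_tq-A_*\nabla v-\Gamma_*(t)\Delta q=-\Lambda .
\end{gathered}
\end{equation}
If $i=2$, then $\Lambda=0$. If $i=1$, then $|A(Q)^*\Lambda_n|\le Cr^2/\Phi\le C\ep$ by \eqref{f1}, and $\delta_h\Lambda_n:\delta_hq_n\ge0$ by convexity. Hence
\[
A_*^*\Lambda=0,\qquad\delta_h\Lambda:\delta_hq\ge0 .
\]

\emph{Step 3: the monotone part.} For $i=1$, let $q^\flat$ be the orthogonal projection of $q$ onto $\ker A_*^*$. This projection fixes $\Lambda$ and annihilates $A_*\nabla v$. Thus $\partial_tq^\flat-\Gamma_*\Delta q^\flat=-\Lambda$, and $|\delta_hq^\flat|^2$ is a subsolution of $\partial_t-\Gamma_*(t)\Delta$. It follows that $|\nabla q^\flat|\le C$ on $\Cy_{1/4}$. For $i=2$, put $q^\flat=0$. In both cases $v$ and $q^\sharp=q-q^\flat$ solve \eqref{ls} with $\Lambda=0$.

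\emph{Step 4: the linear part.} Let $\mathbb P$ be the Leray projection on $\R^3$. In the Fourier variables $V=(\hat v,|k|\hat q)$, the projected homogeneous system reads
\begin{equation}\label{sym}
\partial_tV=-|k|^2\big(\operatorname{diag}(\mu_*,\Gamma_*)+\mathsf N(k/|k|)\big)V,
\end{equation}
where $\mathsf N$ is smooth and skew-Hermitian. By the energy estimate and Duhamel's formula, its evolution matrix $S$ obeys $|\partial_k^jS(t,t',k)|\le C_j|k|^{-|j|}e^{-c|k|^2(t-t')}$. Hence $S$, composed with smooth homogeneous multipliers of total degree $d\ge0$, has a kernel bounded by $C(|x|+\sqrt{t-t'})^{-3-d}$.

Take a cutoff $\zeta$ for $\Cy_{1/2}$ which equals $1$ on $\Cy_{1/4}$, and note that $\zeta v-\mathbb P(\zeta v)=\nabla\Delta^{-1}(v\cdot\nabla\zeta)$. The pair $(\mathbb P(\zeta v),\zeta q^\sharp)$ solves the projected system with zero initial data. Its sources are multipliers of the above kind applied to functions which are bounded in $L^1$ and vanish on $\Cy_{1/4}$. Using also $v\in L^\infty_tL^2_x$, we conclude that $v$, $\nabla q^\sharp$ and their spatial derivatives are bounded on $\Cy_{1/8}$. The equation $\Delta\pi=-\Div\Div(A_*^*\Delta q^\sharp)$ then bounds $\nabla\pi$ in $L^{3/2}_tL^\infty_x(\Cy_{1/16})$. By \eqref{ls}, the oscillation of $(v,\nabla q^\sharp)$ on $\Cy_\rho$ is at most $C\rho^{2/3}$ for $\rho\le\frac1{16}$.

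By strong convergence, $X_i(\rho r)/\Phi$ converges uniformly for $\tau\le\rho\le\frac1{16}$. The limit is at most $C\rho$ if $i=1$ and at most $C\rho^{5/3}$ if $i=2$, with $C$ independent of $\tau$. For $C_0>C$ this contradicts the failure of \eqref{cl}.
\end{proof}

\section{A regularity criterion}\label{r}

\begin{Proposition}\label{Preg}
There is $\ep_0>0$ with the following property. Suppose that $T>r_0^2$ and that $\Ov\Phi_1(r_0)+r_0<\ep_0$ at $t_0=T$. Then on $(T-r_0^2/4,T)\times\Omega$ the solution is smooth, \eqref{ent} is an equality, and $m(Q)\ge c$. This lower bound, and bounds for $u,Q,\vt$ and each of their derivatives, depend on $r_0$ but not on $T$.
\end{Proposition}

The proof occupies this section. A \emph{slab} is a set $(t_1,T)\times\Omega$ with $t_1>T-r_0^2/2$. Each estimate is proved on every slab, with constants that may depend on $r_0$ and $T-t_1$.

\subsection{Decay at all scales}

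Let $\alpha<\gamma<\gamma_i$, take $\tau,\ep$ from Lemma \ref{Ldec}, and put $r_j=\tau^jr_*$ for some radius $r_*$. Suppose that at a given $t_0$,
\begin{equation}\label{ind}
\Ov R_i(r_j)\le Cr_j^\alpha\ \text{ and }\ \Ov\Phi_1(r_j)\le\ep\quad(0\le j\le n),\qquad\sum_{r_n\le r\le r_*}\Ov X_1(r)\le1 .
\end{equation}
Fix $x_0$. By Lemma \ref{Losc}, Lemma \ref{Ldec} applies at all but $N(\ep)$ of these radii. At the others we use $\Phi_i(\tau r)\le C(\tau)\Phi_i(r)$. Since $\alpha<\gamma$, we obtain
\begin{equation}\label{it}
\Phi_i(r_{n+1})\le C_2\,\tau^{(n+1)\alpha}\big(\Phi_i(r_*)+r_*^\alpha\big),
\end{equation}
with $C_2$ independent of $n$, $r_*$ and $x_0$. The exceptional radii may depend on $x_0$; only their number matters.

Take $i=1$, $\alpha=\frac25$, and let $r_*$ be half the radius in the proposition. For $T-2r_*^2\le t_0\le T$ we have $\Ov\Phi_1(r_*)\le C\ep_0$. The first condition in \eqref{ind} holds by \eqref{R1}. If $\ep_0$ is small, the other two hold for $n=0$, and \eqref{it} propagates them from $n$ to $n+1$. Consequently
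\begin{equation}\label{mor}
\Phi_1(r)+R_1(r)\le Cr^\alpha\quad\text{for small $r$, at all points of each slab,}
\end{equation}
with $\alpha=\frac25$. From now on the last two conditions in \eqref{ind} hold for any given $\ep$ and all $n$, once $r_*$ is small. So \eqref{it} is available whenever $R_i(r)\le Cr^\alpha$ with $\alpha<\gamma_i$.

\subsection{Higher integrability}

\begin{Lemma}\label{Lint}
Suppose that \eqref{mor} holds with $\frac25\le\alpha<1$, and put $q_\alpha=\frac{2-\alpha}{1-\alpha}\ge\frac83$. Then, on each slab, $Z\in L^{2q_\alpha}$ and $\vt\in L^q$ for all $q<q_\alpha$.
\end{Lemma}

\begin{proof}
We use Hedberg's argument \cite{He}. Let $\mathcal M$ be the parabolic maximal operator, applied to functions restricted to a slightly larger slab. Put $\Psi=|\nabla Z|+|Z|^2+|H|+|p|$. By the equations, $\partial_tZ$ is the spatial divergence of a field bounded by $C\Psi$. The parabolic Poincar\'e inequality therefore gives $\|Z-(Z)_r\|_{1,r}\le Cr\|\Psi\|_{1,r}$. Summing over dyadic radii, we get $|Z|\le C(r\mathcal M\Psi+r^{\alpha-1})$ a.e.\ for small $r$, and thus
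\[
|Z|\le C(1+\mathcal M\Psi)^{1/q_\alpha}.
\]
As $\Psi\in L^{5/3}$, we find $Z\in L^4$. Then $\Psi\in L^2$ by \eqref{pr}, and so $Z\in L^{2q_\alpha}$.

By \eqref{c1}, the measure $\lambda=D+\nu+|U\dot g|$ satisfies $\lambda(\Cy_r)\le Cr^{1+2\alpha}$. The heat potential of its restriction to a slab is bounded by
\[
C+C\sum_r\min(r^2\mathcal M\lambda,r^{2\alpha-2})\le C(1+\mathcal M\lambda)^{1/q_\alpha}.
\]
By the weak $L^1$ bound for $\mathcal M$, it lies in $L^q$ for $q<q_\alpha$. Let $\mathcal K(\vt)=\int_0^\vt\kappa$ and $\kappa_\infty=\lim_{\vt\to\infty}\kappa$. Then \eqref{th} reads
\[
(\partial_t-\kappa_\infty\Delta)e=\Delta(\mathcal K(\vt)-\kappa_\infty e)-\Div(eu)+D+\nu-U\dot g,
\]
and $|\mathcal K(\vt)-\kappa_\infty e|\le C(1+\vt)^{1-\beta}$ by \eqref{H2}. Multiply by a cutoff in time and use the $L^q$ estimates for the heat equation. If $\vt\in L^q$ with $q\ge\frac43$, we obtain $e,\vt\in L^{\tilde q}$ whenever
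\[
\frac1{\tilde q}>\max\Big\{\frac{1-\beta}q,\ \frac1q+\frac1{2q_\alpha}-\frac15,\ \frac1{q_\alpha}\Big\}.
\]
Since $2q_\alpha>5$, finitely many steps starting from \eqref{b2} reach any exponent below $q_\alpha$.
\end{proof}

With $\alpha=\frac25$ the lemma gives $\vt\in L^{5/2}$. Together with \eqref{b2}, this implies $R_1(r)\le Cr^\alpha$ for every $\alpha<1$. By \eqref{it}, the bound \eqref{mor} holds for every $\alpha<1$. A second use of the lemma gives
\begin{equation}\label{allq}
Z,\ \vt\in L^q\quad\text{on each slab, for all }q<\infty .
\end{equation}
Moreover, \eqref{c1} and \eqref{ord} give $r\|\nabla Q\|_{1,r}+r^2\|\partial_tQ\|_{1,r}\le Cr^{1/2}$. By Campanato's criterion, $Q$ is H\"older continuous with exponent $\frac12$ in the parabolic metric.

\subsection{Strict physicality}

Let $w=\phi_\eta(Q)$. By \eqref{f2}, $\phi_\eta':(UG'-f')\le C(1+\vt)$, and hence
\[
\partial_tw+u\cdot\nabla w-\Gamma\Delta w+\tfrac13\Gamma|\nabla w|^2\le C(1+\vt+|\nabla u|).
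\]
The quadratic term absorbs both $u\cdot\nabla w$ and $\nabla\Gamma(\vt)\cdot\nabla w$. Thus, uniformly in $\eta$,
\[
\partial_tw-\Div(\Gamma\nabla w)\le C\big(1+\vt+|\nabla u|+|u|^2\big)+CW .
\]

Fix $(t_0,x_0)$ in a slab and a small radius $r_*$ independent of the point. Suppose that $m(Q(t_0,x_0))\le\rho^{1/2}$ for some dyadic $\rho<r_*$, and take $\eta=\rho^{1/2}$. We apply \eqref{dual} with $\mathsf a=\Gamma(\vt)$, $t_1\in I_{r_*}$ and $t_2\in I_\rho$.

By \eqref{bar0}, \eqref{f1} and \eqref{b2}, we can choose $t_1$ so that $\int wK\le C$ at that time. At time $t_2$, H\"older continuity gives $m(Q)+\eta\le C(\rho+|x-x_0|)^{1/2}$. Since $K$ has unit mass, \eqref{bar0} and \eqref{ar} imply
\[
\int_{\R^3}wK\,dx\,\Big|_{t=t_2}\ge\tfrac12\log(1/\rho)-C .
\]
By \eqref{mor}, \eqref{c1} and \eqref{allq}, the integral of $(1+\vt+|\nabla u|+|u|^2)K$ over $I_r\times\R^3$ is at most $Cr^{1/2}$, which is summable. Finally,
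\[
\int_{I_r}\int_{\R^3}WK\le Cr^{-3}\int_{I_r\times B_{Lr}(x_0)}W+Ce^{-cL^2}\sup_y\,r^{-3}\int_{I_r\times B_r(y)}W .
\]
By \eqref{car}, the first terms have sum at most $C(L)$, and the supremum is bounded independently of $r$ and $L$. Altogether,
\[
\tfrac12\log(1/\rho)\le C(L)+Ce^{-cL^2}\log(1/\rho).
\]
For $L$ large this bounds $\rho$ from below. Hence $m(Q)\ge c$ on each slab, and $f'(Q)$ is bounded there.

\subsection{H\"older continuity}

We now have $R_2(r)\le Cr^{5/4}$, by \eqref{allq}. From \eqref{it} with $i=2$ and from \eqref{c2},
\[
\Phi_2(r)\le Cr^{5/4},\qquad\int_{\Cy_r}\big(D+|U\dot g|\big)\le Cr^{7/2}.
\]
In particular $Z$ is H\"older continuous. Since $\partial_tu\in L^2_tH^{-1}_x$ and $\partial_tQ\in L^2$, we may test \eqref{mom} with $\zeta u$ and \eqref{ord} with $-\zeta H$. The result is \eqref{mech} without the measure, so $\nu=0$ on each slab.

Let $V$ solve $\partial_tV-\Delta V=D-U\dot g$ on a slab, with zero initial value. By the last bound, $V$ is H\"older continuous with exponent $\frac12$, and Caccioppoli's inequality gives $\int_{\Cy_r}|\nabla V|^2\le Cr^4$. The function $y=e-V$ satisfies
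\[
\partial_ty=\Delta(\mathcal K(\vt)-V)-\Div(eu).
\]
We first check that $\nabla y\in L^2$. Since $g$ is Lipschitz in $x$,
\[
\delta_h(\mathcal K(\vt)-V)=\tilde a\,\delta_hy+O\big(|\delta_hV|+|h|(1+\vt(\cdot+h))^{1/2}\big),\qquad c\le\tilde a\le C .
\]
Test the equation for $\delta_hy$ with $(-\Delta)^{-1}\delta_hy$, starting from a time at which $y\in L^2(\Omega)$. This is allowed because $y\in L^2$ and $\partial_ty\in L^2_tH^{-2}_x$. The transport term is at most $C|h|\|eu\|_{L^2}\|\delta_hy\|_{L^2}$, and we obtain $\|\delta_hy\|_{L^2_{t,x}}\le C|h|$.

Thus $y$ is an energy solution of $\partial_ty=\Div(a\nabla y+\mathbf h)$, where
\[
\mathbf h=(a-1)\nabla V-a(\vt U'-U)\nabla g-eu,\qquad\int_{\Cy_r}|\mathbf h|^2\le Cr^4 .
\]
The exponent $4$ exceeds the critical value $3$. The De Giorgi--Nash theorem \cite{LSU} and Campanato's comparison with the homogeneous equation show that $y$ is H\"older continuous. Hence so are $e$ and $\vt$.

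\subsection{Smoothness}

The coefficients $\mu(\vt)$, $\Gamma(\vt)$ and $A(Q)$ in \eqref{lin} are now H\"older continuous. For such coefficients and $2\le q<\infty$, sources $F_1$ and $F_2-\Gamma f'$ in $L^q$ give $\nabla u,\nabla^2Q\in L^q$ on smaller slabs. Indeed, for constant coefficients this is the Marcinkiewicz multiplier theorem applied to the resolvent of \eqref{sym}. In general one freezes the coefficients with a partition of unity $\zeta_j$ and applies that estimate to $(\mathbb P(\zeta_ju),\zeta_jQ)$. The commutators, including $p\nabla\zeta_j$, are of lower order and are absorbed on short time intervals. The method of continuity then gives an $L^q$ solution, and uniqueness in the energy class identifies it with ours, cut off in time.

The sources are bounded, so $\nabla Z\in L^q$ for all $q<\infty$. The classical $L^q$ theory for the scalar equation
\[
\partial_te-\Div(a\nabla e)=D-U\dot g-\Div\big(eu+a(\vt U'-U)\nabla g\big)
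\]
then gives $\nabla\vt\in L^q$ for all $q<\infty$.

Suppose that the spatial derivatives of $Z$ and $\vt$ up to order $k$ lie in every $L^q$. Differentiate \eqref{lin} $k$ times, using a difference quotient for the last derivative. The resulting system has the same form, with sources in every $L^q$. Hence $\nabla^{k+1}Z\in L^q$, and the scalar equation gives $\nabla^{k+1}\vt\in L^q$. By induction this holds for all $k$. Time derivatives are then obtained from the equations and \eqref{pr}. Finally, dividing \eqref{th} with $\nu=0$ by $\vt$ gives equality in \eqref{ent}. All constants were controlled by $r_0$ and the uniform bounds of Section \ref{a}. This proves Proposition \ref{Preg}.\qed

\section{The set of singular times}\label{s}

Call $t_0>0$ \emph{regular} if the conclusions of Theorem \ref{T2}(i) hold for all times in a neighbourhood of $t_0$. Let $\Sigma$ consist of $0$ and the times which are not regular; it is closed. For fixed $r$, $\Ov\Phi_1(r)$ is continuous in $t_0$. So if $\Ov\Phi_1(r)+r<\ep_0$ at $t_0$, Proposition \ref{Preg} applies with $T$ slightly larger than $t_0$, and $t_0$ is regular.

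We need one more pressure estimate. Split the tensor in \eqref{pr} into its parts inside and outside $B_{2r}(x_0)$. The first is handled by the Calder\'on--Zygmund inequality. The second contributes to $\nabla p$ through a kernel bounded by $C|x-y|^{-4}$. Summing over balls of radius $r$, we obtain
\begin{equation}\label{ul}
\Ov P(r)\le C\Ov X_1(r)^2+C\sup_{x_0}r^2\big\||\nabla u|+|H|\big\|_{3/2,r}.
\end{equation}

\subsection{Hausdorff measure}

Put
\[
y(r)^2=\frac1r\int_{t_0-r^2}^{t_0}\big(\|Z\|_{H^1(\Omega)}^2+\|H\|_{L^2(\Omega)}^2\big)\,dt .
\]
The integrand is locally integrable. By the standard density theorem, $y(r)\to0$ as $r\to0$ for $\mathcal H^{1/2}$-almost every $t_0>0$. Fix such a time. By \eqref{ul}, $\Ov P\le C(\Ov X_1^2+y)$. Then \eqref{c1} and \eqref{R1} give $\Ov{\mathcal A}_1\le C(1+\Ov X_1^3)$ for small $r$. Interpolating $L^3$ between $L^2(B_{r/2})$ and $L^6(\Omega)$, we find
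\[
\Ov X_1(r/2)^3\le C\,\Ov{\mathcal A}_1(r)^{3/4}y(r)^{3/2}\le Cy(r)^{3/2}\big(1+\Ov X_1(r)^3\big).
\]
Hence $\Ov X_1(2^{-k})\to0$, and therefore $\Ov\Phi_1(2^{-k})\to0$. So $t_0$ is regular, and $\mathcal H^{1/2}(\Sigma)=0$.

\subsection{Large times}

By Section \ref{lim} and \eqref{sp}, there are equilibria $Q_*^j$, bounded in $C^2$, such that
\[
\sup_{j<t<j+2}\|Q(t)-Q_*^j\|_{L^1}\to0 ,
\]
while $u$, $\nabla u$ and $H$ tend to zero in $L^1((j,j+2)\times\Omega)$. Interpolation with \eqref{b2} shows that, on these sets, $u$ and $\nabla(Q-Q_*^j)$ tend to zero in $L^3$, and $\nabla u$ and $H$ tend to zero in $L^{3/2}$. By \eqref{ul}, for each fixed $r\le1$,
\[
\limsup_{t_0\to\infty}\Ov\Phi_1(r)\le Cr .
\]
Choose $r_0$ with $(C+1)r_0<\ep_0$. Proposition \ref{Preg} then applies with this same radius for all large $T$. Thus $\Sigma$ is bounded, and (i) and (ii) of Theorem \ref{T2} hold. Assertion (iii) follows from (ii) and Theorem \ref{T1} by interpolation.\qed

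\end{document}
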